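\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dimH}{\dim_{\rm H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Exceptional Set in Metric Pair Correlation Problems:\\ the optimal bounds for its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=(a_n)$ be an increasing sequence of positive integers and let $\cE(A)$ be the set of $\alpha$ for which the pair correlation of $(a_n\alpha)$ modulo one is not Poissonian. Suppose that $a_N\le N^{d+o(1)}$ and that the first $N$ terms have additive energy at most $N^{3-\kappa+o(1)}$. Aistleitner, Larcher and Lewko proved that the Hausdorff dimension of $\cE(A)$ is at most $1-\kappa/(d+3)$. We show that the possible values of this dimension form precisely the interval $[2/(d+1),\,1-\kappa/(d+1)]$. For sequences of minimal energy the interval is a point; for example, the dimension is $2/(c+1)$ when $a_n=\lfloor n^c\rfloor$ and $1<c\le2$. For $a_n=n^d$ we show that the dimension lies between $1/2$ and $d/(d+1)$, so the classical lower bound $2/(d+1)$ is not the true value for any $d\ge4$. We also exhibit an exceptional $\alpha$ of irrationality exponent $2+2/d$. Finally, the set of exceptional coefficients $(\alpha,\beta)$ for the sequence $\alpha n^2+\beta n$ has dimension $5/3$.
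\end{abstract}

\section{Introduction}

Let $A=(a_n)_{n\in\N}$ be a strictly increasing sequence of positive integers and let $\|\cdot\|$ denote the distance to the nearest integer. Given $\alpha\in[0,1]$, $N\in\N$ and $s>0$, put
\begin{equation}\label{Rdef}
R(\alpha,N,s):=\frac1N\,\#\Big\{(m,n): 1\le m\ne n\le N,\ \ \|(a_m-a_n)\alpha\|\le \frac sN\Big\}.
\end{equation}
The sequence $(a_n\alpha)$ has \emph{Poissonian pair correlation} if $R(\alpha,N,s)\to2s$ as $N\to\infty$ for every $s>0$. Our subject is the exceptional set
\[
\cE(A):=\{\alpha\in[0,1]: (a_n\alpha) \text{ does not have Poissonian pair correlation}\}.
\]
Rudnick \& Sarnak \cite{RS} proved that $\cE(A)$ has Lebesgue measure zero if $a_n=n^d$ with $d\ge2$. Aistleitner, Larcher \& Lewko \cite{ALL} related its size to the \emph{additive energy}
\[
E_N(A):=\#\{(n_1,n_2,n_3,n_4)\in\{1,\dots,N\}^4: a_{n_1}+a_{n_2}=a_{n_3}+a_{n_4}\}.
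\]
They showed that if $a_N\ll N^d$ and $E_N(A)\ll N^{3-\kappa}$ with $\kappa>0$, then the Hausdorff dimension of $\cE(A)$ satisfies
\begin{equation}\label{ALLgen}
\dimH\cE(A)\le 1-\frac{\kappa}{d+3}\,.
\end{equation}
For $a_n=n^d$, they combined this with the examples of \cite{RS} and the Jarn\'{\i}k--Besicovitch theorem to obtain
\begin{equation}\label{ALLpow}
\frac{2}{d+1}\le\dimH\cE(A)\le\frac{d+2}{d+3}\,.
\end{equation}
As is pointed out in \cite{ALL}, the model for \eqref{ALLgen} is the theorem of Erd\H{o}s \& Taylor \cite{ET} that $(a_n\alpha)$ is equidistributed outside a set of dimension at most $1-1/d$. That bound is known to be optimal \cite{Ruzsa}. For pair correlation, the work \cite{ALL} leaves the following problems open.

\begin{itemize}
\item[\textbf{(P1)}] What are the optimal bounds for $\dimH\cE(A)$ in terms of $d$ and $\kappa$?
\item[\textbf{(P2)}] For $a_n=n^d$, is the lower bound in \eqref{ALLpow} the true dimension?
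\end{itemize}

In this paper we solve (P1) by finding every value that the dimension can take. We also show that the answer to (P2) is negative for all $d\ge4$. We do not determine the exact dimension for $d$-th powers with $d\ge 3$, and (P2) remains open for cubes. Most of our upper bounds come from a single statement, which is not confined to one parameter, and we describe it first.

\subsection{A dimension bound from the variance}

The definitions above make sense for a sequence $A=(a_n)$ of vectors in $\Z^k$. We take $\alpha\in[0,1]^k$ and read $a_n\alpha$ as a scalar product, so that $\cE(A)\subseteq[0,1]^k$.

\begin{theorem}\label{general}
Let $d>0$ and $0<\kappa\le1$. Let $A=(a_n)$ be a sequence in $\Z^k$ with $|a_N|\le N^{d+o(1)}$. Suppose that for every fixed $s>0$
\begin{equation}\label{variance}
\int_{[0,1]^k}\big(R(\alpha,N,s)-2s\big)^2\,d\alpha\le N^{-\kappa+o(1)}.
\end{equation}
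Then
\[
\dimH\cE(A)\le k-\frac{\kappa}{d+1}\,.
\]
\end{theorem}

\subsubsection{Relation to earlier work}

The bound \eqref{ALLgen} is also deduced from a variance estimate, and we use that estimate unchanged (Lemma~\ref{ALLvar} below). The difference lies in the passage from measure to dimension. In \cite{ALL} this is done by bounding derivatives of trigonometric polynomials. We use the monotonicity of $R(\alpha,N,s)$ in $s$, which allows $\alpha$ to be moved by $o(1/(Na_N))$ at no cost. The argument is short, and the greater part of the paper is devoted to showing that it loses nothing.

For the squares much more is now known. Following work of Heath-Brown \cite{HB}, it is proved in the recent preprint \cite{Quad} that $(n^2\alpha)$ has Poissonian pair correlation whenever $\alpha$ is irrational with irrationality exponent less than three. This gives $\dimH\cE(A)=2/3$ for $a_n=n^2$, and so a positive answer to (P2) for $d=2$. We recover that value but do not claim it as new. Lutsko, Rome \& Technau \cite{LRT} treat correlations of higher order for $(n^d\alpha)$ when $d$ is large. When the saving in the energy is only logarithmic, Lachmann \& Technau \cite{LT} have shown that the exceptional set can have full dimension.

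\subsection{Optimal results for sequences of small additive energy}

Given real numbers $d>1$ and $\kappa>0$, let $\cS(d,\kappa)$ be the class of strictly increasing sequences $A$ of positive integers such that
\[
a_N\le N^{d+o(1)}\qquad\text{and}\qquad E_N(A)\le N^{3-\kappa+o(1)}.
\]
We always have $E_N(A)\ge N^2$, and the Cauchy--Schwarz inequality gives $E_N(A)\ge N^4/(2a_N)$. Hence the class is empty unless $\kappa\le\min\{1,d-1\}$. The following is our main result and solves (P1).

\begin{theorem}\label{main}
Let $d>1$ and $0<\kappa\le\min\{1,d-1\}$. Then
\[
\big\{\dimH\cE(A):A\in\cS(d,\kappa)\big\}=\Big[\frac2{d+1}\,,\ 1-\frac{\kappa}{d+1}\Big].
\]
\end{theorem}

The two endpoints agree when $\kappa=d-1$, and the theorem then gives an exact formula.

\begin{corollary}\label{exact}
If $1<d\le2$ and $A\in\cS(d,d-1)$, then $\dimH\cE(A)=2/(d+1)$. In particular,
\begin{itemize}
\item[(i)] $\dimH\cE(A)=2/(c+1)$ if $a_n=\lfloor n^c\rfloor$ with $1<c\le2$,
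\item[(ii)] $\dimH\cE(A)=2/3$ if $a_n=f(n)$ or $a_n=f(p_n)$, where $f\in\Z[x]$ is a quadratic that is positive and strictly increasing on $\N$, and $p_n$ is the $n$-th prime.
\end{itemize}
\end{corollary}

The sequences that realise the values in Theorem~\ref{main} are random. Fix $d>1$ and $0\le\theta<d-1$, and put
\[
\lambda:=d-1-\theta,\qquad I_j:=\big(2^{jd},2^{(j+1)d}\big],\qquad M_j:=\lfloor 2^{j\theta}\rfloor\qquad(j\ge0).
\]
For $m\in\N$, let
\begin{equation}\label{weights}
\pi_m:=\begin{cases} d^{-1}M_j\,m^{1/d-1}&\text{if } m\in I_j \text{ and } M_j\mid m \text{ for some } j\ge0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Note that $\pi_m\le2^{-j\lambda}$ for $m\in I_j$. Select each integer $m$ independently with probability $\pi_m$, and let $A=(a_n)$ consist of the selected integers in increasing order. Recall that the \emph{irrationality exponent} of an irrational $\alpha$ is the supremum of those $\mu$ for which $|\alpha-p/q|<q^{-\mu}$ has infinitely many rational solutions.

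\begin{theorem}\label{random}
With probability one, the random sequence $A$ has the following properties.
\begin{itemize}
\item[(i)] $a_n\sim n^d$ and $A\in\cS(d,\min\{1,\lambda\})$.
\item[(ii)] $\dimH\cE(A)=(2+\theta)/(d+1)$.
\item[(iii)] If $\theta=0$, then $\cE(A)$ contains no irrational of irrationality exponent less than $d+1$.
\end{itemize}
\end{theorem}

\begin{remark}
Random subsets of long progressions were introduced into this subject by Bourgain in the appendix to \cite{ALL}, and a random model is studied for Lebesgue almost all $\alpha$ by Bloom, Chow, Gafni \& Walker \cite{BCGW}. In Theorem~\ref{random} a single sequence has to be controlled for all $\alpha$ at once.
\end{remark}

\subsection{Results for polynomial sequences}

The lower bound in \eqref{ALLpow} comes from the observation in \cite{RS} that numbers of irrationality exponent greater than $d+1$ are exceptional. By Theorem~\ref{random}(iii), this is the correct threshold for a random sequence that grows like $n^d$. By \cite{Quad}, it is the correct threshold for the squares. Higher powers behave differently.

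\begin{theorem}\label{powers}
Let $d\ge2$ be an integer and let $a_n=n^d$. Then
\[
\max\Big\{\frac12\,,\ \frac2{d+1}\Big\}\le\dimH\cE(A)\le\frac d{d+1}\,.
\]
Furthermore, let $m_1=1$ and $m_{k+1}=\lceil(2+2/d)m_k\rceil+k$. Then the number $\sum_{k\ge1}2^{-dm_k}$ belongs to $\cE(A)$ and has irrationality exponent $2+2/d$.
\end{theorem}

\begin{remark}
Thus the dimension does not tend to zero as $d\to\infty$, and no bound on the irrationality exponent that is larger than two can suffice for all $d$. The new exceptional numbers are those very close to fractions whose denominators are $d$-th powers. The idea of looking at such denominators is due to Rudnick, Sarnak \& Zaharescu \cite{RSZ}, who showed that large square factors make correlations of high order diverge; see also \cite{FKZ}. Here the resulting cluster is large enough to disturb the pair correlation.
\end{remark}

Our last result concerns the two-parameter family of quadratics studied by Zelditch \cite{Z} and by Marklof \& Yesha \cite{MY}.

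\begin{theorem}\label{quadratic}
The set of $(\alpha,\beta)\in[0,1]^2$ for which $(\alpha n^2+\beta n)$ does not have Poissonian pair correlation has Hausdorff dimension $5/3$.
\end{theorem}

\section{Establishing Theorem~\ref{general}}

We first pass to a sparse sequence of values of $N$, as is customary in the metric theory \cite{RS,ALL}. Let $N_j:=\lfloor e^{\sqrt j}\rfloor$. Then $N_{j+1}/N_j\to1$, and $\sum_jN_j^{-c}$ converges for every $c>0$. If $0<s'<s<s''$ are fixed, $j$ is large and $N_j\le N\le N_{j+1}$, then $s'/N_j\le s/N\le s''/N_{j+1}$ and so
\[
\frac{N_j}{N}\,R(\alpha,N_j,s')\le R(\alpha,N,s)\le\frac{N_{j+1}}{N}\,R(\alpha,N_{j+1},s'').
\]
Hence $\alpha\notin\cE(A)$ as soon as $R(\alpha,N_j,s)\to2s$ for all rational $s>0$. It follows that $\cE(A)$ is contained in the union, over rationals $0<t<s$, of the sets
\[
\cE_{s,t}:=\big\{\alpha\in[0,1]^k:|R(\alpha,N_j,s)-2s|>3t\ \text{ for infinitely many } j\big\}.
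\]
By countable stability, it is enough to bound the dimension of one such set.

Fix $0<\eta<\kappa$ and divide $[0,1]^k$ into closed cubes of side $\rho_j:=\lceil N_j^{d+1+\eta}\rceil^{-1}$. If $\alpha$ and $\alpha'$ lie in the same cube and $m,n\le N_j$, then
\[
|(a_m-a_n)(\alpha-\alpha')|\le N_j^{-1-\eta+o(1)}\le t/N_j
\]
for $j$ large. Therefore
\begin{equation}\label{sandwich}
R(\alpha',N_j,s-t)\le R(\alpha,N_j,s)\le R(\alpha',N_j,s+t).
\end{equation}
Call a cube \emph{bad} if it contains a point $\alpha$ with $|R(\alpha,N_j,s)-2s|>3t$. By \eqref{sandwich}, every point $\alpha'$ of a bad cube satisfies
\[
R(\alpha',N_j,s+t)-2(s+t)>t\qquad\text{or}\qquad R(\alpha',N_j,s-t)-2(s-t)<-t.
\]
By \eqref{variance} and Chebyshev's inequality, the bad cubes have total volume at most $N_j^{-\kappa+\eta}$ for $j$ large. Thus there are at most $\rho_j^{-k}N_j^{-\kappa+\eta}$ of them. Each point of $\cE_{s,t}$ lies in a bad cube for infinitely many $j$, and
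\[
\sum_j\rho_j^{\sigma-k}N_j^{-\kappa+\eta}<\infty\qquad\text{whenever}\qquad\sigma>k-\frac{\kappa-\eta}{d+1+\eta}\,.
\]
For such $\sigma$ the $\sigma$-dimensional Hausdorff measure of $\cE_{s,t}$ is zero. The theorem follows on letting $\eta\to0$. \hfill$\square$

\section{Establishing the results for sequences of small additive energy}

\subsection{Preliminaries}

We need four known results. The first is the variance estimate of Aistleitner, Larcher \& Lewko \cite[Lemma~3]{ALL}.

\begin{lemma}\label{ALLvar}
Let $A$ be a sequence of distinct integers and fix $s>0$. Then
\[
\int_0^1\Big(R(\alpha,N,s)-\frac{2s(N-1)}N\Big)^2d\alpha\le E_N(A)\,N^{-3+o(1)}.
\]
\end{lemma}

Part (i) of the next statement is a case of a theorem of Borosh \& Fraenkel \cite{BF}, and for $e=1$ it is the Jarn\'{\i}k--Besicovitch theorem. Part (ii) is due to Levesley \cite{Lev}.

\begin{lemma}\label{jarnik}
Let $w>1$.
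\begin{itemize}
\item[(i)] For $e\in\N$, the set of $\alpha\in[0,1]$ such that $\|r^e\alpha\|<r^{-w}$ for infinitely many $r\in\N$ has Hausdorff dimension $(e+1)/(e+w)$.
\item[(ii)] For $\beta\in\R$, the set of $\alpha\in[0,1]$ such that $\|r\alpha+\beta\|<r^{-w}$ for infinitely many $r\in\N$ has Hausdorff dimension $2/(1+w)$.
\end{itemize}
\end{lemma}

The third is the dimension form of the Mass Transference Principle of Beresnevich \& Velani \cite{BV}.

\begin{lemma}\label{MTP}
Let $B(x_i,r_i)$ be a sequence of intervals with centres $x_i\in[0,1]$ and radii $r_i\to0$, and let $0<t\le1$. If almost every point of $[0,1]$ lies in infinitely many of the intervals $B(x_i,r_i^t)$, then $\dimH\limsup_{i\to\infty}B(x_i,r_i)\ge t$.
\end{lemma}

The fourth is the Denjoy--Koksma inequality \cite[Chapter VI]{Herman}, applied to the indicator function of an arc. We write $|J|$ for the length of an arc $J$ of $\T=\R/\Z$.

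\begin{lemma}\label{DK}
Let $q$ be the denominator of a convergent of an irrational $\beta$, and let $J$ be an arc. Among any $q$ consecutive integers $\ell$, the number with $\ell\beta\in J$ differs from $q|J|$ by at most $2$.
\end{lemma}

Our lower bounds in one parameter all rest on the following simple criterion.

\begin{lemma}\label{cluster}
Let $\alpha\in[0,1]$. Suppose that, along some sequence $N\to\infty$, there are $q=q(N)\in\N$ and $B=B(N)\subseteq\{1,\dots,N\}$ such that
\[
\#B\ge2q,\qquad(\#B)^2\ge qN,\qquad\max_{n\in B}\ {\rm dist}\big(a_n\alpha,\ q^{-1}\Z\big)=o(1/N).
\]
Then $\alpha\in\cE(A)$.
\end{lemma}

\begin{proof}
Sort the elements $n\in B$ into $q$ classes according to the point of $q^{-1}\Z/\Z$ nearest to $a_n\alpha$. By the Cauchy--Schwarz inequality, the number of ordered pairs $m\ne n$ in the same class is at least
\[
\frac{(\#B)^2}{q}-\#B\ \ge\ \frac{(\#B)^2}{2q}\ \ge\ \frac N2\,.
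\]
Each such pair satisfies $\|(a_m-a_n)\alpha\|=o(1/N)$. Hence $R(\alpha,N,1/8)\ge1/2$ for infinitely many $N$, whereas the Poissonian limit is $1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{exact}}

\begin{proof}[Proof of Theorem~\ref{main} modulo Theorem~\ref{random}]
Let $A\in\cS(d,\kappa)$. Since $\kappa\le1$, Lemma~\ref{ALLvar} implies \eqref{variance}. Theorem~\ref{general} with $k=1$ gives $\dimH\cE(A)\le1-\kappa/(d+1)$.

Next, let $\eta>0$ and suppose that $\|q\alpha\|<q^{-d-\eta}$ for infinitely many $q$. For such $q$ take $N=2q$ and $B=\{1,\dots,N\}$. For $n\in B$, the distance from $a_n\alpha$ to $q^{-1}\Z$ is at most $a_Nq^{-d-1-\eta}=o(1/N)$. Thus $\alpha\in\cE(A)$ by Lemma~\ref{cluster}. By Lemma~\ref{jarnik}(i), $\dimH\cE(A)\ge2/(d+1+\eta)$, and we let $\eta\to0$.

Conversely, every point of the interval in the theorem has the form $(2+\theta)/(d+1)$ with $0\le\theta\le d-1-\kappa$. For this $\theta$ we have $\min\{1,\lambda\}\ge\kappa$. So Theorem~\ref{random} provides a sequence in $\cS(d,\kappa)$ whose exceptional set has the required dimension.
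\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
The first assertion is the case $\kappa=d-1$ of Theorem~\ref{main}. For (i) we use a theorem of Robert \& Sargos \cite[Theorem~2]{RoSa}: for fixed real $c\ne0,1$ and any $\delta>0$, the inequality
\[
|n_1^c+n_2^c-n_3^c-n_4^c|\le\delta M^c
\]
has at most $M^{o(1)}(M^2+\delta M^4)$ solutions in integers $n_i\in(M,2M]$. Taking $\delta=2M^{-c}$ shows that $\{\lfloor n^c\rfloor:M<n\le2M\}$ has energy at most $M^{4-c+o(1)}$. The fourth root of the energy is the $L^4$ norm of an exponential sum, so it is subadditive over disjoint unions. Summing over dyadic ranges gives $A\in\cS(c,c-1)$.

In (ii) we have $a_N\le N^{2+o(1)}$. If $f(x)-f(y)=h\ne0$, then $x-y$ divides $h$, and the value of $x-y$ determines $(x,y)$. By the divisor bound $E_N(A)\le N^{2+o(1)}$, and so $A\in\cS(2,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{random}}

Throughout this subsection, implied constants may depend on $d$, $\theta$ and the fixed parameters $s$ and $\eta$. We deal with part (i) first and then prove the lower and upper bounds in part (ii) as separate propositions.

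\subsubsection{Growth and energy}

The function $d^{-1}x^{1/d-1}$ is decreasing. So the sum of $\pi_m$ over any subinterval of $I_j$ differs from the integral of this function by $O(2^{-j\lambda})$. Since $\lambda>0$, it follows that
\begin{equation}\label{mass}
\sum_{m\le X}\pi_m=X^{1/d}+O(1).
\end{equation}
By the strong law of large numbers for independent events, almost surely
\begin{equation}\label{count}
\#(A\cap[1,X])\sim X^{1/d},
\end{equation}
and therefore $a_n\sim n^d$.

Let $T_j$ be the number of solutions of $m_1+m_2=m_3+m_4$ in elements of $A$ such that $\{m_1,m_2\}\ne\{m_3,m_4\}$ and the largest entry lies in $I_j$. In such a solution the largest entry occurs only once, and it is determined by the other three. It is selected independently of them, with probability at most $2^{-j\lambda}$. Writing $Z$ for the number of elements of $A$ up to $2^{(j+1)d}$, we obtain
\[
\bE\,T_j\le4\cdot2^{-j\lambda}\,\bE\,Z^3\ll2^{j(3-\lambda)}.
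\]
Here we have used \eqref{mass} and the bound $\bE Z^3\le(\bE Z)^3+3(\bE Z)^2+\bE Z$ for a sum of independent indicators. By Markov's inequality and the Borel--Cantelli Lemma, almost surely $T_j\le j^22^{j(3-\lambda)}$ for all large $j$. If $a_N\in I_j$, then $2^j\ll N$ and so
\[
E_N(A)\le2N^2+\sum_{i\le j}T_i\le N^{3-\min\{1,\lambda\}+o(1)}.
\]
This proves part (i).

\subsubsection{The lower bound}

\begin{proposition}\label{lower}
If \eqref{count} holds, then $\dimH\cE(A)\ge(2+\theta)/(d+1)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<1$. For $j\ge2$ put $Q_j:=2^{j-2}$ and $r_j:=2^{-j(d+1+\eta)}$, and consider the finitely many intervals
\begin{equation}\label{balls}
B\Big(\frac{p}{qM_j}\,,\ r_j\Big)\qquad(1\le q\le Q_j,\ \ 0\le p\le qM_j).
\end{equation}
Let $W$ be the set of points that lie in one of these intervals for infinitely many $j$.

We first show that $W\subseteq\cE(A)$. Suppose that $\alpha$ lies in the interval \eqref{balls}. Let $N$ be the number of elements of $A$ up to $2^{(j+1)d}$, and let $B=\{n:a_n\in I_j\}$. By \eqref{count}, $N\sim2^{j+1}$ and $\#B\sim2^j$. Thus $\#B\ge2q$ and $(\#B)^2\ge qN$ for $j$ large. For $n\in B$ the integer $a_n$ is a multiple of $M_j$, and so
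\[
{\rm dist}\big(a_n\alpha,\ q^{-1}\Z\big)\le2^{(j+1)d}r_j=o(1/N).
\]
Lemma~\ref{cluster} now gives $W\subseteq\cE(A)$.

By Dirichlet's theorem, for every $\alpha\in[0,1]$ there are $1\le q\le Q_j$ and $0\le p\le qM_j$ with $|qM_j\alpha-p|<1/Q_j$. The set of $\alpha$ for which this can happen with $q<2^{j(1-\eta)}$ has measure at most $8\cdot2^{-j\eta}$, which is summable. Hence, for almost every $\alpha$ and all large $j$, there is a centre in \eqref{balls} with
\[
\Big|\alpha-\frac p{qM_j}\Big|<\frac{1}{2^{j(1-\eta)}Q_jM_j}\le8\cdot2^{-j(2+\theta-\eta)}.
\]
If $0<t<(2+\theta-\eta)/(d+1+\eta)$, the right hand side is less than $r_j^t$ for $j$ large. Lemma~\ref{MTP} gives $\dimH W\ge t$, and the proposition follows on letting $\eta\to0$.
\end{proof}

\subsubsection{The upper bound}

For $0<\eta<\lambda$ and $j\ge1$, let
\[
\cM_j(\eta):=\big\{\alpha\in[0,1]:\ q\,\|qM_j\alpha\|<2^{-j(\lambda-\eta)}\ \text{ for some } 1\le q\le2^{j(1+\eta)}\big\}.
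\]
These sets do not depend on the random selection.

\begin{proposition}\label{upper}
Almost surely, for every $0<\eta<\lambda$ we have that
\[
\cE(A)\subseteq\Q\ \cup\ \limsup_{j\to\infty}\cM_j(\eta).
\]
\end{proposition}

The proof has a deterministic step and a probabilistic step. The first says that, away from $\cM_j(\eta)$, the expected number of points in an arc is correct up to a small \emph{absolute} error.

\begin{lemma}\label{intensity}
Let $\alpha\in[0,1]\setminus\cM_j(\eta)$ be irrational. Then, uniformly in $X$ and in the arc $J$,
\[
\sum_{m\in I_j,\ m\le X}\pi_m\big(\chi_J(m\alpha)-|J|\big)\ll j\,2^{-j\eta}.
\]
\end{lemma}

\begin{proof}
Let $1=q_0\le q_1<q_2<\cdots$ be the denominators of the convergents of $\beta:=M_j\alpha$, and let $k$ be the largest index with $q_k\le2^{j(1+\eta)}$. Then $k\ll j$. Since $\|q_i\beta\|<1/q_{i+1}$ and $\alpha\notin\cM_j(\eta)$, we have
\[
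q_{i+1}/q_i\le2^{j(\lambda-\eta)}\qquad(0\le i\le k).
\]
Let $L$ be a positive integer with $L\le2^{(j+1)d}/M_j\ll2^{j(1+\lambda)}$. The greedy algorithm gives $L=\sum_{i=0}^{k+1}b_iq_i$ with non-negative integers $b_{k+1}\le L/q_{k+1}$ and $b_i\le q_{i+1}/q_i$ for $i\le k$. Every $b_i$ is therefore $O(2^{j(\lambda-\eta)})$. By Lemma~\ref{DK}, the sum of $\chi_J(\ell\beta)-|J|$ over any $L$ consecutive integers $\ell$ is $O(j2^{j(\lambda-\eta)})$. Along the multiples $m=M_j\ell$ in $I_j$, the weights $\pi_m$ decrease and are at most $2^{-j\lambda}$. The lemma follows by partial summation.
\end{proof}

For an integer $X\ge2$, put $P:=X^{1/d}$ and $S_X:=(X^{1/3},X]\cap\Z$. Let
\[
\Lambda_{\alpha}(J):=\sum_{m\in S_X}\pi_m\,\chi_J(m\alpha)
\]
and
\[
Y(\alpha,X,s):=\#\big\{(m,m')\in(A\cap S_X)^2:\ m\ne m',\ \|(m-m')\alpha\|\le s/P\big\}.
\]
We call $\alpha$ \emph{$X$-regular} if
\[
\big|\Lambda_\alpha(J)-P|J|\big|\le\frac1{\log X}
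\]
for every arc $J$ with $|J|\le P^{-1/2}$, single points included. This too is a deterministic condition.

\begin{lemma}\label{concentration}
Fix $s>0$. Uniformly over all $X$-regular $\alpha$, we have that
\[
\bP\Big(|Y(\alpha,X,s)-2sP|>P/\sqrt{\log X}\Big)\ll X^{-5}.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Write $Y=Y(\alpha,X,s)$. Regularity for single points gives $\pi_m\le1/\log X$ on $S_X$. Together with \eqref{mass}, this yields
\[
\bE\,Y=\sum_{m\in S_X}\pi_m\Big(\Lambda_\alpha\big(m\alpha+[-s/P,s/P]\big)-\pi_m\Big)=2sP+O(P/\log X).
\]
Let $G:=\lfloor P/(3s)\rfloor$ and cut $\T$ into $3G$ consecutive half-open arcs $J_i$ of equal length, indexed by $i\in\Z/3G\Z$. Their common length lies between $s/P$ and $2s/P$. Let $Y_i$ be the number of pairs $(m,m')$ counted by $Y$ with $m\alpha\in J_i$, so that $Y=\sum_iY_i$.

The variable $Y_i$ depends only on the selection of those $m\in S_X$ with $m\alpha\in J_{i-1}\cup J_i\cup J_{i+1}$. If $Z_i$ of these are selected, then $Y_i\le Z_i^2$. Now $Z_i$ is a sum of independent indicators with mean at most $6s+1$, and so $\bE\,e^{Z_i}\le e^{2(6s+1)}$. Hence each moment of $Y_i$ is bounded uniformly in $i$, $X$ and $\alpha$.

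As $i$ runs through a residue class modulo $3$, the sets $J_{i-1}\cup J_i\cup J_{i+1}$ are disjoint, and so the $G$ variables $Y_i$ are independent. Fix $\nu\in\N$ and expand the $2\nu$-th power of the sum of the corresponding $Y_i-\bE Y_i$. A term has mean zero unless each index in it occurs at least twice, and there are $O_\nu(G^\nu)$ terms of the latter kind. Adding the three classes, we obtain
\[
\bE\,(Y-\bE Y)^{2\nu}\ll_\nu P^\nu.
\]
By Markov's inequality, the probability in the lemma is $O_\nu(P^{-\nu}(\log X)^\nu)$. It remains to take $\nu>5d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
The grid $\Gamma_X:=X^{-3}\Z\cap[0,1]$ has $X^3+1$ points. By Lemma~\ref{concentration} and the Borel--Cantelli Lemma, the following holds almost surely: for each rational $s>0$ and all large $X$,
\begin{equation}\label{grid}
|Y(\alpha',X,s)-2sP|\le P/\sqrt{\log X}\qquad\text{for all $X$-regular } \alpha'\in\Gamma_X.
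\end{equation}
Fix a sequence $A$ with this property for which \eqref{count} also holds. Let $0<\eta<\lambda$, and let $\alpha\in[0,1]$ be an irrational that lies in only finitely many of the sets $\cM_j(\eta)$. We show that $\alpha\notin\cE(A)$.

If $I_j$ meets $S_X$, then $2^{j+1}>P^{1/3}$. Hence, for large $X$, Lemma~\ref{intensity} and \eqref{mass} give
\begin{equation}\label{Lam}
\Lambda_\alpha(J)=P|J|+O\big(P^{1/3}|J|+P^{-\eta/4}\big)
\end{equation}
for every arc $J$. Choose $\alpha'\in\Gamma_X$ with $|\alpha-\alpha'|\le X^{-3}$, so that $|m\alpha-m\alpha'|\le X^{-2}$ for $m\le X$. Applying \eqref{Lam} to $J$ lengthened or shortened by $X^{-2}$ at each end, we find that
\[
\Lambda_{\alpha'}(J)-P|J|\ll P^{-1/6}+P^{-\eta/4}+PX^{-2}\qquad\text{if}\quad|J|\le P^{-1/2}.
\]
Thus $\alpha'$ is $X$-regular for large $X$. For fixed $0<s'<s<s''$ with $s'$ and $s''$ rational, and for large $X$, we also have
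\[
Y(\alpha',X,s')\le Y(\alpha,X,s)\le Y(\alpha',X,s'').
\]
It follows from \eqref{grid} that
\begin{equation}\label{Ylimit}
Y(\alpha,X,s)\sim2sP\qquad\text{for every } s>0.
\end{equation}

It remains to put back the $O(P^{1/3})$ elements $m\le X^{1/3}$ of $A$. They form $O(P^{2/3})$ pairs among themselves. Given one of them, let $w$ be the number of $m'\in A\cap S_X$ with $\|(m-m')\alpha\|\le s/P$. Then $w(w-1)\le Y(\alpha,X,2s)\ll P$, and so $w\ll P^{1/2}$. The omitted elements therefore contribute $O(P^{5/6})$ pairs in all.

Finally, take $X=a_N$, so that $P\sim N$. For fixed $0<s'<s<s''$ and large $N$,
\[
Y(\alpha,X,s')\le N\,R(\alpha,N,s)\le Y(\alpha,X,s'')+O(P^{5/6}).
\]
By \eqref{Ylimit}, $R(\alpha,N,s)\to2s$ as required.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{random}]
For each $q\le2^{j(1+\eta)}$, the corresponding part of $\cM_j(\eta)$ is covered by $qM_j+1$ intervals of length $2\cdot2^{-j(\lambda-\eta)}/(q^2M_j)$. For $0<t<1$, the sum of the $t$-th powers of all these lengths is
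\[
\ll_t M_j^{1-t}\,2^{-jt(\lambda-\eta)}\sum_{q\le2^{j(1+\eta)}}q^{1-2t}\ \ll_t\ 2^{j(2+\theta-t(d+1)+2\eta)},
\]
where we have used that $\theta+\lambda+2=d+1$. If $t>(2+\theta)/(d+1)$ and $\eta$ is small enough, this is summable over $j$. By Proposition~\ref{upper}, $\dimH\cE(A)\le t$. Together with Proposition~\ref{lower}, this proves part (ii).

For part (iii) we have $M_j=1$ and $\lambda=d-1$. If $\alpha$ has irrationality exponent less than $d+1$, there are $c>0$ and $1<w<d$ such that $\|q\alpha\|\ge cq^{-w}$ for all $q\in\N$. Choose $\eta>0$ with $(1+\eta)(w-1)<d-1-\eta$. Then $\alpha\notin\cM_j(\eta)$ for all large $j$, and Proposition~\ref{upper} shows that $\alpha\notin\cE(A)$.
\end{proof}

\section{Establishing the results for polynomial sequences}

\subsection{Proof of Theorem~\ref{powers}}

If $x^d-y^d=h\ne0$ with $x,y\in\N$, then $x-y$ divides $h$, and each value of $x-y$ leaves at most $d-1$ possibilities for $y$. By the divisor bound, $A\in\cS(d,1)$. Theorem~\ref{main} gives
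\[
\frac2{d+1}\le\dimH\cE(A)\le\frac d{d+1}\,.
\]
The remaining assertions come from the following implication:
\begin{equation}\label{powercrit}
\liminf_{r\to\infty}\ r^{d+2}\,\|r^d\alpha\|=0\quad\Longrightarrow\quad\alpha\in\cE(A).
\end{equation}
To prove it, let $r$ run through a sequence along which $\|r^d\alpha\|=o(r^{-d-2})$. Take $N=r^2$, $q=1$ and $B=\{r,2r,\dots,r^2\}$. Then $(\#B)^2=N$, and for $n=\ell r\in B$
\[
\|n^d\alpha\|\le \ell^d\,\|r^d\alpha\|\le r^d\,\|r^d\alpha\|=o(1/N).
\]
So \eqref{powercrit} follows from Lemma~\ref{cluster}. Now Lemma~\ref{jarnik}(i), with $e=d$ and $w=d+2+\eta$, gives $\dimH\cE(A)\ge(d+1)/(2d+2+\eta)$ for every $\eta>0$. Hence $\dimH\cE(A)\ge1/2$.

Let $\alpha=\sum_{k\ge1}2^{-dm_k}$. For $r=2^{m_k}$ we have
\[
\|r^d\alpha\|\le2\cdot2^{dm_k-dm_{k+1}}\le2^{1-dk}\,r^{-d-2},
\]
and so $\alpha\in\cE(A)$ by \eqref{powercrit}.

We compute the irrationality exponent by the method of Bugeaud \cite{Bug}. It uses the Folding Lemma \cite{vdPS}: if $p/q=[0;c_1,\dots,c_n]$ is in lowest terms with $c_n\ge2$, and $t\ge2$ is an integer, then
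\begin{equation}\label{fold}
\frac pq+\frac{(-1)^n}{tq^2}=[0;c_1,\dots,c_n,\ t-1,\ 1,\ c_n-1,\ c_{n-1},\dots,c_1].
\end{equation}
The $k$-th partial sum $\alpha_k$ of $\alpha$ has denominator $D_k:=2^{dm_k}$, and
\[
\alpha_{k+1}=\alpha_k+\frac1{t_kD_k^2}\,,\qquad t_k:=2^{d(\lceil2m_k/d\rceil+k)}.
\]
The integers $t_k$ increase, $t_1\ge D_1\ge4$, and $\log t_k/\log D_k\to2/d$. A direct calculation gives $\alpha_2=[0;D_1-1,1,t_1-1,D_1]$. This expansion has even length, and its first and last partial quotients are at least $2$. Both properties are preserved by \eqref{fold}, which therefore produces the expansion of $\alpha_{k+1}$ from that of $\alpha_k$ for every $k\ge2$. By induction, the partial quotients added at this step are at most $t_k$. The first of them equals $t_k-1$ and comes straight after the convergent with denominator $D_k$. Writing $c_n$ and $q_n$ for the partial quotients and denominators of $\alpha$, we conclude that its irrationality exponent is
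\[
2+\limsup_{n\to\infty}\frac{\log c_{n+1}}{\log q_n}=2+\lim_{k\to\infty}\frac{\log t_k}{\log D_k}=2+\frac2d\,.
\]
This completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{quadratic}}

Here $a_n=(n^2,n)$ and the parameter is $(\alpha,\beta)\in[0,1]^2$. We write $\cE$ for the exceptional set.

\begin{proposition}
We have that $\dimH\cE\le5/3$.
\end{proposition}

\begin{proof}
Fix $s>0$, let $N>2s$ and put $\delta:=s/N$. Since
\begin{equation}\label{factor}
(\alpha m^2+\beta m)-(\alpha n^2+\beta n)=(m-n)\big((m+n)\alpha+\beta\big),
\end{equation}
the pair correlation function equals $N^{-1}\sum_{v\le2N}F_v(v\alpha+\beta)$, where
\[
F_v(\gamma):=\#\{(m,n):1\le m\ne n\le N,\ m+n=v,\ \|(m-n)\gamma\|\le\delta\}.
\]
The mean of the pair correlation function is $2s(N-1)/N$. For $v\ne v'$, the point $(v\alpha+\beta,v'\alpha+\beta)$ is uniformly distributed on $\T^2$. So the terms $F_v(v\alpha+\beta)$ are pairwise independent, and the variance is at most $N^{-2}\sum_v\int_\T F_v^2$.

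Let $U_u:=\{\gamma\in\T:\|u\gamma\|\le\delta\}$, so that $F_v\le2\sum_{u\le N}\chi_{U_u}$. Take $u\le u'$ and put $g=\gcd(u,u')$. The arcs of $U_u$ and $U_{u'}$ centred at $p/u$ and $p'/u'$ can meet only if $\|p/u-p'/u'\|\le2\delta/u$. The difference of the centres is a multiple of $g/(uu')$, and each multiple modulo one arises from exactly $g$ pairs of arcs. Thus at most $g+4\delta u'$ pairs meet, and each of them overlaps in measure at most $2\delta/u'$. With $\tau$ denoting the divisor function, it follows that
\[
\int_\T F_v^2\ \ll\sum_{u\le u'\le N}\Big(\delta\,\frac{\gcd(u,u')}{u'}+\delta^2\Big)\ \ll_s\ \frac1N\sum_{u'\le N}\tau(u')+1\ \ll\ \log N.
\]
Hence \eqref{variance} holds with $\kappa=1$, and we apply Theorem~\ref{general} with $k=d=2$.
\end{proof}

\begin{proposition}
We have that $\dimH\cE\ge5/3$.
\end{proposition}

\begin{proof}
Let $\eta>0$ and suppose that $\|v\alpha+\beta\|<v^{-2-\eta}$ for infinitely many $v$. For such $v$ take $N=v-1$. There are at least $N-1$ ordered pairs $m\ne n$ in $\{1,\dots,N\}$ with $m+n=v$, and for each of them \eqref{factor} is within $v^{-1-\eta}$ of an integer. So the pair correlation function at $s=1/8$ has upper limit at least $1$, and $(\alpha,\beta)\in\cE$.

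By Lemma~\ref{jarnik}(ii), and on letting $\eta\to0$, the slice of $\cE$ at each $\beta\in[0,1]$ has dimension at least $2/3$. A planar set whose slices over all points of an interval have dimension at least $t$ has dimension at least $1+t$ (see \cite[Corollary~7.12]{F}). The proposition follows.
\end{proof}

\section{Final comments}

Theorem~\ref{main} exhausts what can be said from the growth and energy exponents alone. The problems below concern particular sequences and need further arithmetic input.

\subsection{The dimension for higher powers}

The class $\cS(d,1)$ contains sequences whose exceptional set has dimension $d/(d+1)$. So the upper bound in Theorem~\ref{powers} cannot be lowered without using more about $d$-th powers. On the other hand, we know of no source of exceptional numbers that improves on \eqref{powercrit} when $d\ge3$.

\medskip
\noindent\emph{Problem 1.} Let $a_n=n^d$ with $d\ge3$. Is $\dimH\cE(A)=1/2$?

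\medskip
\noindent\emph{Problem 2.} Does $(n^d\alpha)$ have Poissonian pair correlation for every irrational $\alpha$ of irrationality exponent less than $2+2/d$?

\medskip
\noindent For $d=2$, Problem 2 is answered in \cite{Quad}. A positive answer for all $d$ would contain the conjecture of Rudnick \& Sarnak \cite{RS} on the pair correlation for $\alpha$ of irrationality exponent two. By Theorem~\ref{powers}, the threshold $2+2/d$ cannot be raised.

\subsection{Piatetski-Shapiro sequences with large exponent}

For non-integral $c>2$, the theorem of Robert \& Sargos shows that $(\lfloor n^c\rfloor)$ belongs to $\cS(c,1)$. The dimension of its exceptional set therefore lies between $2/(c+1)$ and $c/(c+1)$. The proof of \eqref{powercrit} uses the identity $(\ell r)^d=\ell^dr^d$, which is destroyed by taking integer parts. Theorem~\ref{random} with $\theta=0$ then suggests the following question.

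\medskip
\noindent\emph{Problem 3.} Does the formula of Corollary~\ref{exact}(i) hold for almost every $c>2$?

\end{document}
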